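\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\KS}{\mathcal A}
\newcommand{\So}{\mathcal S_\omega}
\newcommand{\dd}{\mathtt d}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Essential norm of the Cauchy--Leray transform]
{The essential norm of the Cauchy--Leray transform for domains in $\C^n$ with minimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^n$ be a bounded, strongly $\C$-linearly convex domain. For smooth domains in $\C^2$, Barrett and Edholm conjectured that the essential $L^2$-norm of the Cauchy--Leray transform is the maximum over $bD$ of $(1-\beta^2)^{-1/4}$, where $\beta$ is the second-order projective invariant of the boundary. We prove this conjecture, in every dimension and for boundaries of class $C^2$, and we show that the formula fails in the class $C^{1,1}$. The proof covers all Cauchy--Fantappi\`e projections with a $C^1$ holomorphic generating form on strongly pseudoconvex domains. Their Kerzman--Stein operator is in general neither compact nor small, but it satisfies a cubic equation modulo compact operators. This determines its essential spectrum, and quantitative extrapolation shows that its spectrum is the same on all $L^p$-spaces with Muckenhoupt weights.

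Finally, we show that the Kerzman--Stein operator of the Cauchy--Leray transform is compact only for complex ellipsoids.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $D=\{\rho<0\}\subset\C^n$, $n\ge2$, is \emph{strongly $\C$-linearly convex} if
$|\langle\partial\rho(w),w-z\rangle|\ge c|w-z|^2$ for $w\in bD$ and $z\in\overline D$, where $\langle a,b\rangle=\sum a_jb_j$. Its \emph{Cauchy--Leray transform} $\LL$ sends $f$ to the boundary values of
$$
\int_{bD}\frac{f(w)\,d\lambda(w)}{\langle\partial\rho(w),w-z\rangle^n},
\qquad d\lambda=(2\pi i)^{-n}j^*\big(\partial\rho\wedge(\db\partial\rho)^{n-1}\big),
$$
where $j:bD\to\C^n$ is the inclusion. Lanzani and Stein \cite{LS14} proved that $\LL$ is bounded on $L^2$ when $bD$ is of class $C^{1,1}$. It is a projection onto the Hardy space, in general an oblique one. Its norm measures the quality of the pairing between the Hardy spaces of $D$ and of the projectively dual domain \cite{B}. For smooth domains in $\C^2$, Barrett and Edholm \cite{BE1,BE2} conjectured that the essential norm, that is, the distance to the compact operators, is
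\begin{equation}\label{conj}
\|\LL\|_e=\max_{w\in bD}\big(1-\beta(w)^2\big)^{-1/4},\qquad
\beta=\frac{|\sum\rho_{jk}v_jv_k|}{\sum\rho_{j\bar k}v_j\bar v_k},
\end{equation}
where $v\neq0$ is a complex tangent vector at $w$.

In this paper we prove \eqref{conj}, together with its analogue in $\C^n$, for boundaries of class $C^2$. The earlier results known to us all use a large group of symmetries to diagonalize $\LL$. Barrett and Lanzani \cite{BL} computed the essential spectrum for a class of convex Reinhardt domains in $\C^2$. Barrett and Edholm found the norm on the osculating quadrics \cite{BE1}, and verified a high-frequency analogue of \eqref{conj} on the hypersurfaces $\im z_2=|z_1|^\gamma$ \cite{BE2}.

Our weighted theory follows the work of Duong, Lanzani, Li and Wick \cite{DLLW} on the Cauchy--Szeg\H o projection $\So$, which builds on \cite{KS,LS17,WW}. A projection $\CC$ onto the Hardy space is tied to $\So$ by the Kerzman--Stein equation
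\begin{equation}\label{KSeq}
\So(I+\KS)=\CC,\qquad \KS:=\CC-\CC^\dagger,
\end{equation}
where $\dagger$ is the adjoint in $L^2(bD,\omega)$. In \cite{DLLW} the operator $\CC$ is designed so that $\KS$ is the sum of a small operator, which lives below a truncation scale, and a smoothing remainder. The scale is chosen after the weight. The reverse H\"older inequality and quantitative extrapolation then take the place of kernel asymptotics, which do not exist in the class $C^2$.

For $\CC=\LL$ there is nothing to design, and $\KS$ is not small at any scale. We show that the required smallness is found in a cubic expression instead:
\begin{equation}\label{cubic}
\CC\CC^\dagger\CC-\kappa^2\CC\quad\text{and}\quad \KS^3+(\kappa^2-1)\KS\qquad\text{are compact}.
\end{equation}
Here $\kappa$ is an explicit continuous function on $bD$, equal to $(1-\beta^2)^{-1/4}$ when $n=2$. Combining \eqref{cubic} with \eqref{KSeq} gives \eqref{conj}. Applying the scheme of \cite{DLLW} to \eqref{cubic} gives the weighted theory.

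\subsection{Statement of the main results}
Let $D\subset\C^n$, $n\ge2$, be bounded and strongly pseudoconvex, with a defining function $\rho$ of class $C^2$. As in \cite{DLLW}, a measure $\omega=\varphi\lambda$ is \emph{Leray Levi-like} if $\varphi$ is positive and continuous. Surface measure $\sigma$ is an example. Let $A(D)$ be the space of holomorphic functions in $D$ that are continuous on $\overline D$. Let $H^2$ be its closure in $L^2(bD,\omega)$, which is the usual Hardy space \cite{LS16}, and let $\So$ be the orthogonal projection onto $H^2$.

\begin{definition}
A \emph{generating form} is a form $G=\sum G_j(w,z)\,dw_j$, of class $C^1$ for $w$ near $bD$ and $z$ near $\overline D$, and holomorphic in $z$, such that $G(w,w)=\partial\rho(w)$ and $g(w,z):=\langle G(w,z),w-z\rangle$ satisfies
\begin{equation}\label{lower}
|g(w,z)|\ge c|w-z|^2,\qquad w\in bD,\ z\in\overline D.
\end{equation}
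The associated \emph{Cauchy--Fantappi\`e projection} $\CC$ sends $f$ to the boundary values of
$$
\mathbf Cf(z)=\frac1{(2\pi i)^n}\int_{bD}f(w)\,\frac{j^*\big(G\wedge(\db_wG)^{n-1}\big)}{g(w,z)^n},\qquad z\in D.
$$
\end{definition}

A strongly $\C$-linearly convex domain of class $C^2$ is strongly pseudoconvex, and the choice $G=\partial\rho(w)$ gives $\CC=\LL$.

On the complex tangent space at $w\in bD$ consider the Levi form $\sum\rho_{j\bar k}v_j\bar v_k$ and the quadratic form
$$
\mathfrak q_w(v)=\sum_{j,k}\Big(\rho_{jk}(w)-2\frac{\partial G_j}{\partial z_k}(w,w)\Big)v_jv_k .
$$
By Takagi's factorization there is a basis in which these forms are $\sum|v_j|^2$ and $\sum\beta_j(w)v_j^2$, with $\beta_j(w)\ge0$. We will see that $\beta_j<1$. Set
$$
\kappa=\prod_{j=1}^{n-1}(1-\beta_j^2)^{-1/4},\qquad
\Sigma=\{0\}\cup\big\{\pm i\sqrt{\kappa(w)^2-1}:w\in bD\big\}.
$$
By the essential spectrum of $T$ we mean the set of $\mu$ for which $T-\mu$ is not Fredholm.

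\begin{theorem}\label{T1}
Let $\CC$ be a Cauchy--Fantappi\`e projection on a bounded, strongly pseudoconvex domain of class $C^2$, and let $\omega$ be a Leray Levi-like measure. Then, on $L^2(bD,\omega)$:
\begin{enumerate}
\item[(a)] $\CC\CC^\dagger-\kappa^2\So$ is compact;
\item[(b)] $\|\CC\|_e=\max_{bD}\kappa$;
\item[(c)] the essential spectrum of $\KS=\CC-\CC^\dagger$ is $\Sigma$.
\end{enumerate}
In particular, \eqref{conj} holds.
\end{theorem}

\begin{theorem}\label{T2}
In the same setting, let $1<p<\infty$ and let $\Omega_p=\psi\lambda$ with $\psi\in A_p(bD)$. Then $\KS$ has the same spectrum, and the same essential spectrum, on $L^p(bD,\Omega_p)$ as on $L^2(bD,\omega)$. Moreover, $\So=\CC(I+\KS)^{-1}$ on $L^p(bD,\Omega_p)$, and $\CC\CC^\dagger-\kappa^2\So$ is compact there.
\end{theorem}

The boundedness of $\So$ on these spaces is known \cite{WW,DLLW}. We reprove it along the way and do not claim it as new. We do not compute essential norms for $p\ne2$.

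\subsection{Further results}
The next three statements concern $\CC=\LL$.

\begin{proposition}\label{Prigid}
Let $D$ be strongly $\C$-linearly convex and of class $C^2$. Then $\kappa\equiv1$ if and only if $D$ is a complex affine image of the ball. Hence, by Theorem \ref{T1}, this is the only case in which $\LL-\LL^\dagger$ is compact.
\end{proposition}

For smoother hypersurfaces the geometric part of this statement is due to Detraz and Tr\'epreau \cite{DT} and to Bolt \cite{Bo}.

\begin{proposition}\label{Pnec}
Let $D$ be a bounded convex domain. Let $U$ be an open part of $bD$ which is of class $C^2$ and has positive Gaussian curvature, and let $\omega$ have a positive continuous density on $U$. Suppose that $\|\LL f\|_{L^2(U,\omega)}\le M\|f\|_{L^2(U,\omega)}$ for all Lipschitz $f$ with compact support in $U$. Then $\kappa\le M$ on $U$.
\end{proposition}

The counterexamples of Lanzani and Stein \cite{LS19} are the domains $\{x_1^2+y_1^4+|z_2-i|^2<1\}$ and $\{|x_1|^m+y_1^2+|z_2-i|^2<1\}$, $1<m<2$. On both, $\beta\to1$ along a curve ending at the origin. So Proposition \ref{Pnec} accounts for the failure of $L^2$-boundedness there, for every such $\omega$.

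\begin{proposition}\label{Psharp}
There is a strongly convex domain of class $C^{1,1}$ in $\C^2$ for which the essential norm of $\LL$ on $L^2(bD,\sigma)$ is strictly larger than the essential supremum of $\kappa$.
\end{proposition}

\subsection{Organization of this paper}
Section \ref{S2} collects background material and proves Proposition \ref{Prigid}. The estimates that lead to \eqref{cubic} are in Section \ref{S3}. The two theorems are proved in Section \ref{S4}, and the remaining propositions in Section \ref{S5}.

\section{Preliminaries and proof of Proposition \ref{Prigid}}\label{S2}

Norms and the adjoint $*$ refer to $L^2(bD,\lambda)$ unless we say otherwise. The operator with kernel $A(w,z)$ is $f\mapsto\int A(w,\cdot)f(w)\,d\lambda(w)$. We write $T\equiv T'$ if $T-T'$ is compact.

\medskip
\noindent$\bullet$ \emph{The geometry of $bD$.}\quad The function
$$
\dd(w,z)=\big(|\langle\partial\rho(w),w-z\rangle|+|w-z|^2\big)^{1/2}
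$$
is comparable to the quasi-distance of \cite{LS17}. Its balls of radius $r\le1$ have $\lambda$-measure $\approx r^{2n}$. For $0<t\le1/2$ put $p_t=t(t+\dd^2)^{-n-1}$. Summing over dyadic annuli gives
\begin{equation}\label{moment}
\int\Big(1+\frac{\dd}{\sqrt t}\Big)p_t\,d\lambda\lesssim1,\qquad
\int\frac{t\,d\lambda}{(t+\dd^2)^n}\lesssim t\log\frac1t\lesssim t^{9/10}.
\end{equation}
The integration may be in either variable, and the bounds are uniform in the other.

\medskip
\noindent$\bullet$ \emph{The denominator.}\quad Let $N=-\overline{\partial\rho}/|\partial\rho|^2$, an inward normal field of class $C^1$, and put $z^t=z+tN(z)$ for $z\in bD$. The definition of $g$ gives
\begin{equation}\label{dg}
\begin{gathered}
d_wg(w,\zeta)=\langle\partial\rho(w),dw\rangle+O(|w-\zeta|),\\
d_\zeta g(w,\zeta)=-\langle\partial\rho(w),d\zeta\rangle+O(|w-\zeta|).
\end{gathered}
\end{equation}
Hence, for $w,z\in bD$,
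\begin{equation}\label{shift}
\partial_t\,g(w,z^t)=1+O(|w-z|+t).
\end{equation}
We claim that there is $t_0=2^{-k_0}$ such that
\begin{equation}\label{size}
|g(w,z^t)|\approx t+\dd(w,z)^2,\qquad w,z\in bD,\quad 0\le t\le t_0 .
\end{equation}
Indeed, \eqref{shift} gives
$$g(w,z^t)=\langle\partial\rho(w),w-z\rangle+t+O(|w-z|^2+t^2),$$
and the upper bound follows. By \eqref{lower}, $|w-z|^2\lesssim|g(w,z^t)|+t^2$. Since $\re\langle\partial\rho(w),w-z\rangle=O(|w-z|^2)$, taking real parts gives $t\lesssim|g(w,z^t)|$ for small $t$. The lower bound is now clear.

\medskip
\noindent$\bullet$ \emph{Two tools.}\quad For $u\in C^1(bD)$ we have
\begin{equation}\label{stokes}
\int_{bD}du\wedge(\db\partial\rho)^{n-1}=0 .
\end{equation}
To see this, approximate $\rho$ in $C^2$ by smooth functions in the second factor and apply Stokes' theorem. The use of \eqref{stokes} as a source of cancellation is due to Lanzani and Stein \cite{LS14,LS17}.

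We also use the Cotlar--Stein lemma \cite{St}. If $\|T_kT_l^*\|$ and $\|T_k^*T_l\|$ are at most $a(k-l)^2$, with $\sum a(j)<\infty$, then $\sum T_k$ converges strongly and all its partial sums have norm at most $\sum a(j)$.

\medskip
\noindent$\bullet$ \emph{Weights.}\quad The class $A_p(bD)$ and the characteristic $[\psi]_{A_p}$ are defined with respect to $\lambda$ and the balls of $\dd$. We call $X=L^p(bD,\psi\lambda)$, with $1<p<\infty$ and $\psi\in A_p$, an \emph{admissible space}. It contains $L^\infty$ and is contained in $L^q(\lambda)$ for some $q>1$. The following facts are standard on spaces of homogeneous type; see \cite{DLLW,Du} and the references there.
\begin{itemize}
\item[(W1)] Calder\'on--Zygmund operators and the Hardy--Littlewood maximal operator are bounded on admissible spaces. On $L^2(\psi\lambda)$ their norms are $\lesssim[\psi]_{A_2}$.
\item[(W2)] For each $M$ there are $\gamma>0$ and $M'$ such that $[\psi]_{A_2}\le M$ implies $[\psi^{1+\gamma}]_{A_2}\le M'$ (reverse H\"older inequality).
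\item[(W3)] For each admissible $X$ there are $C$ and $M$ such that every operator $T$ satisfies $\|T\|_X\le C\sup_{[\psi]_{A_2}\le M}\|T\|_{L^2(\psi\lambda)}$ (quantitative extrapolation).
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Prigid}]
An ellipsoid has a defining function with $\rho_{jk}=0$, so $\kappa\equiv1$ on it. Conversely, suppose that $\kappa\equiv1$ and that $0\in D$. Then $\zeta(w)=\partial\rho(w)/\langle\partial\rho(w),w\rangle$ is of class $C^1$ near $bD$.

Let $v$ be a complex tangent vector at $w$. Polarizing $\mathfrak q_w=0$ shows that the covector $(\sum_k\rho_{jk}v_k)_j$ annihilates the complex tangent space, so it is a multiple of $\partial\rho(w)$. It follows that $\sum v_k\,\partial\zeta/\partial w_k=0$. Thus $F=\bar\zeta$ is a CR map. As $bD$ is connected, the Hartogs--Bochner theorem \cite{R} extends the components of $F$ to functions in $A(D)$.

Fix $b\in\C^n\setminus\{0\}$ and let $O=\{t\in\C:tb\in D\}$. This set has $C^2$ boundary, because $\langle\partial\rho(w),w\rangle\neq0$ on $bD$. The function $h(t)=\sum\bar b_jF_j(tb)$ is holomorphic in $O$ and equals $1/\bar t$ on $bO$. By the argument principle it has exactly one zero $t_1$ in $O$, and this zero is simple.

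We now use a classical argument on quadrature domains. The function $(t-t_1)(1/h(t)-\bar t_1)$ is holomorphic in $O$ and has the real boundary values $|t-t_1|^2$. So it is locally constant, and $O$ is a disc centered at $t_1$. Since $0\in O$, we may write $O=\{a|t|^2+2\re(ct)<1\}$ with $a>0$. Solving the boundary equation for $\bar t$ gives $h(t)=(at+\bar c)/(1-ct)$. Therefore
$$
\bar c=\sum_j\bar b_jF_j(0),\qquad a+|c|^2=\sum_{j,k}\bar b_j\frac{\partial F_j}{\partial z_k}(0)\,b_k .
$$
So $c=c(b)$ is linear, and $a=a(b)$ is a positive definite Hermitian form. Taking $t=1$, we obtain $D=\{b:a(b)+2\re c(b)<1\}$.
\end{proof}

\section{Quantitative estimates for the Cauchy--Fantappi\`e projection}\label{S3}

For $0<t\le t_0$ let $V_t$ be the operator with kernel $v_t(w,z)=nt\,g(w,z^t)^{-n-1}$. Set
$$
Q_k=\int_{2^{-k-1}}^{2^{-k}}V_t\,\frac{dt}t,\qquad k\ge k_0 .
$$

\begin{definition}
A sequence of operators $\{A_k\}$ is \emph{standard} if, with $t=2^{-k}$ and uniform constants, its kernels and the kernels of its adjoints satisfy
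\begin{gather*}
|A_k(w,z)|\lesssim p_t(w,z),\qquad \Big|\int A_k(w,z)\,d\lambda(w)\Big|\lesssim t^{1/4},\\
|A_k(w,z)-A_k(w',z)|\lesssim\frac{\dd(w,w')}{\sqrt t}\big(p_t(w,z)+p_t(w',z)\big).
\end{gather*}
\end{definition}

\begin{lemma}\label{L1}
The sequence $\{Q_k\}$ is standard. Moreover, for $f\in C^1(bD)$,
\begin{equation}\label{sob}
\|Q_kf\|+\|Q_k^*f\|\lesssim2^{-9k/10}\|df\|+2^{-k/2}\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $v_t$. The size estimate is \eqref{size}, and it implies the difference estimate when $\dd(w,w')>\sqrt t$. When $\dd(w,w')\le\sqrt t$, we integrate \eqref{dg} along the segment from $w$ to $w'$ and get
$$
|g(w,z^t)-g(w',z^t)|\lesssim\dd(w,w')\big(\sqrt t+\dd(w,z)\big).
$$
The two values of $g$ have comparable moduli, so the difference estimate follows. The variable $z$ is treated in the same way, since $N$ is Lipschitz and $\partial\rho(w)=\partial\rho(z)+O(|w-z|)$.

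Next apply \eqref{stokes} to $u(w)=f(w)g(w,z^t)^{-n}$. By \eqref{dg},
$$
|V_tf(z)|\lesssim\int\Big(\frac{t\,|df|}{(t+\dd^2)^n}+(\sqrt t+\dd)\,p_t\,|f|\Big)d\lambda(w).
$$
The same bound for $V_t^*f$ comes from $u(z)=\overline{f(z)}\,g(w,z^t)^{-n}$. Taking $f=1$ and using \eqref{moment} gives the cancellation conditions, even with $t^{1/2}$ in place of $t^{1/4}$. Schur's test gives \eqref{sob}.
\end{proof}

\begin{lemma}\label{L2}
If $\{A^1_k\},\dots,\{A^r_k\}$ are standard, then
$$
\|A^1_{k_1}\cdots A^r_{k_r}\|\lesssim2^{-\frac18(|k_1-k_2|+\dots+|k_{r-1}-k_r|)}.
$$
The constant depends only on $r$ and on the constants of the sequences.
\end{lemma}

\begin{proof}
Each factor is bounded by Schur's test. Let $A,B$ be standard and let $s=2^{-k}\le t=2^{-l}$. The kernel of $A_kB_l$ is
$$
\int A_k(y,z)\big(B_l(w,y)-B_l(w,z)\big)\,d\lambda(y)+B_l(w,z)\int A_k(y,z)\,d\lambda(y).
$$
By \eqref{moment}, the integral of its modulus in either variable is $\lesssim\sqrt{s/t}+s^{1/4}$. So $\|A_kB_l\|\lesssim2^{-|k-l|/4}$, and the case $k<l$ follows by taking adjoints. For a longer product, group the factors in adjacent pairs in the two possible ways, and take the geometric mean of the two bounds.
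\end{proof}

By the Cotlar--Stein lemma, $L:=\sum_{k\ge k_0}Q_k$ converges strongly and has uniformly bounded partial sums. Summing the kernel estimates shows that $L$ is a Calder\'on--Zygmund operator.

\begin{lemma}\label{L3}
The operator $\CC$ is a bounded projection onto $H^2$. It has the form $\CC=L+K$, where $K$ is compact and has a kernel of size $O(\dd^{1-2n})$. For continuous $m$ the commutator $[\CC,m]$ is compact. In particular $\CC^\dagger\equiv\CC^*$.
\end{lemma}

\begin{proof}
The kernel of $\mathbf C$ with respect to $\lambda$ is $C(w,\zeta)=(1+e(w,\zeta))g(w,\zeta)^{-n}$, where $e$ is continuous, holomorphic in $\zeta$, and $e(w,w)=0$. Let $\CC_tf(z)=\mathbf Cf(z^t)$. By \eqref{shift} and \eqref{size},
$$
-t\,\partial_t\CC_t=V_t+E_t,\qquad |E_t(w,z)|\lesssim(\sqrt t+\dd)\,p_t .
$$
Thus $\|E_t\|\lesssim\sqrt t$. The operator $K=\CC_{t_0}+\int_0^{t_0}E_t\,dt/t$ is therefore compact, its kernel is $O(\dd^{1-2n})$, and $\CC_{2^{-k}}\to L+K$ strongly.

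The Cauchy--Fantappi\`e formula \cite{R} says that $\mathbf CF=F$ for $F\in A(D)$. So $L+K$ is the identity on $H^2$. If $f$ is Lipschitz on $\C^n$, then
$$\mathbf Cf(\zeta)=f(\zeta)+\int C(w,\zeta)(f(w)-f(\zeta))\,d\lambda(w).$$
For $\zeta=z^t$ the integrand is $O(\dd(w,z)^{1-2n})$, so it is uniformly integrable. Hence $\mathbf Cf\in A(D)$, and its boundary values are $(L+K)f$. This proves the first two assertions.

For Lipschitz $m$ we have $\|[Q_k,m]\|\lesssim2^{-k/2}$, so $[L,m]$ is compact. Continuous $m$ are handled by uniform approximation. Finally, $\CC^\dagger=\varphi^{-1}\CC^*\varphi$.
\end{proof}

We next examine the model operator. Its norm was found in \cite{BE1}; what we need is an operator identity. For $0\le\beta_j<1$ and $u,v\in\C^{n-1}$ let
$$
E(u,v)=|u|^2+|v|^2-2\langle\bar u,v\rangle+\sum_j\beta_j(u_j-v_j)^2 .
$$
For $\tau>0$ let $\Lambda_\tau$ be the operator on $L^2(\C^{n-1})$ with kernel $(2\tau/\pi)^{n-1}e^{-\tau E(u,v)}$, integrated in $u$. It is bounded because $\re E\gtrsim|u-v|^2$.

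\begin{lemma}\label{L4}
We have $\Lambda_\tau^2=\Lambda_\tau$ and $\Lambda_\tau\Lambda_\tau^*\Lambda_\tau=\prod_j(1-\beta_j^2)^{-1/2}\,\Lambda_\tau$.
\end{lemma}

\begin{proof}
The operator is a tensor product, so we may assume that there is one variable. After a dilation we may also assume that $\tau=1/2$. Multiplication by $e^{|u|^2/2}$ carries it to the operator $\Lambda$ on $L^2(\pi^{-1}e^{-|u|^2}dA)$ with kernel $\exp(\bar uv-\beta(u-v)^2/2)$.

Let $P$ be the orthogonal projection onto the entire functions; its kernel is $e^{\bar uv}$. Clearly $P\Lambda=\Lambda$. The reproducing formula for the functions $u\mapsto\exp(u\bar\zeta-\beta(u-v)^2/2)$ shows that $\Lambda$ fixes all exponentials, so $\Lambda P=P$. Hence $\Lambda^2=\Lambda$.

With $u=x+iy$, the kernel of $\Lambda\Lambda^*$ at $(\zeta,v)$ is
$$
\frac{e^{-\beta(v^2+\bar\zeta^2)/2}}\pi\iint e^{-(1+\beta)x^2-(1-\beta)y^2+(1+\beta)(v+\bar\zeta)x+i(1-\beta)(\bar\zeta-v)y}\,dx\,dy
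=\frac{e^{\bar\zeta v}}{\sqrt{1-\beta^2}} .
$$
So $\Lambda\Lambda^*=(1-\beta^2)^{-1/2}P$, and the lemma follows.
\end{proof}

The next lemma freezes coefficients in the manner of Folland and Stein \cite{FS}. It gives no rate of convergence, and none is needed.

\begin{lemma}\label{L5}
We have $\beta_j<1$ on $bD$, and $\kappa$ is continuous. Moreover,
$$
\|V_{at}(V_t^*-\kappa^2V_t)V_{a't}\|\to0\qquad\text{as }t\to0,
$$
uniformly for $a,a'$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
\emph{Step 1: rescaling.} Let $z_\nu\to z_\infty$ in $bD$ and $t_\nu\to0$. Choose complex affine coordinates centered at $z_\nu$ with two properties: $\partial\rho(0)=i\,dz_n$, and on $\{v_n=0\}$ the Levi form and $\mathfrak q$ are $2|v'|^2$ and $2\sum\beta_j(z_\nu)v_j^2$. These changes of coordinates and their inverses are bounded, so we may assume that they converge. Both $g$ and $\lambda$ are invariant under them.

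Substitute $w=(\sqrt{t_\nu}\,u,t_\nu u_n)$, with $u\in\C^{n-1}$. Since $\rho\in C^2$, the functions $\rho/t_\nu$ converge in $C^2_{\rm loc}$ to
$$
\rho_0=2\big(|u|^2+\re h(u)-\im u_n\big),
$$
where $h$ is a holomorphic quadratic form. We parametrize the rescaled boundaries by $u$ and $x=\re u_n+\im h(u)$. The density of $t_\nu^{-n}\lambda$ then converges locally uniformly to that of the measure associated with $\rho_0$, namely
$$d\lambda_0=(n-1)!\,2^{n-2}\pi^{-n}\,dV(u)\,dx.$$

Taylor's formula gives $g(w,z)=\langle\partial\rho(w),w-z\rangle-b_w(w-z)+O(|w-z|^3)$, where $b_w(v)=\sum(\partial G_j/\partial z_k)(w,w)v_jv_k$. If $b$ is the limit of $b_{z_\nu}$ restricted to $\{v_n=0\}$, then $(h-b)(v)=\sum\beta_j(z_\infty)v_j^2$. Let $w$ and $z$ have the parameters $(u,x)$ and $(v,y)$. We use \eqref{shift} and the identity $\langle\partial h(u),u-v\rangle+h(v)-h(u)=h(u-v)$, and find that
\begin{equation}\label{limit}
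t_\nu^{-1}g(w,z^{at_\nu})\longrightarrow E(u,v)+i(x-y)+a
\end{equation}
locally uniformly, where $E$ is formed with the numbers $\beta_j(z_\infty)$.

By \eqref{size}, the modulus of this limit is $\gtrsim a+|u-v|^2$ for all $x,y$ and all $a>0$. On the other hand, $\re E=(1-\beta_j)|u-v|^2$ when $u-v$ is an imaginary multiple of the $j$th basis vector. Hence $\beta_j<1$. If $M$ is the matrix of $\mathfrak q$ in a continuous frame that is orthonormal for the Levi form, then $\kappa^{-4}=\det(I-M\overline M)$. So $\kappa$ is continuous.

\emph{Step 2: the model.} By \eqref{limit}, $t_\nu^nv_{at_\nu}$ converges to $v^0_a=na(E+i(x-y)+a)^{-n-1}$. From $\xi^{-n-1}=\frac1{n!}\int_0^\infty\tau^ne^{-\tau\xi}d\tau$ we get
$$
v_a^0\,d\lambda_0=\frac1{2\pi}\int_0^\infty a\tau e^{-a\tau}\Big(\frac{2\tau}\pi\Big)^{n-1}e^{-\tau E(u,v)}e^{i\tau(y-x)}\,d\tau\ dV(u)\,dx .
$$
So the corresponding operator $V_a^0$ is a Fourier multiplier in $x$, with the operator-valued symbol $\mathbf 1_{\tau>0}\,a\tau e^{-a\tau}\Lambda_\tau$. By Lemma \ref{L4},
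$$V_a^0\big(V_1^{0*}-\kappa(z_\infty)^2V_1^0\big)V^0_{a'}=0.$$
The kernel of this product is continuous, so it vanishes identically.

\emph{Step 3: conclusion.} Let $H_t(w,z)$ be the kernel of the operator in the statement. Both of its Schur integrals are bounded. It is therefore enough to show that $\int|H_{t_\nu}(w,z_\nu)|\,d\lambda(w)\to0$ along all sequences as in Step 1, with $a_\nu\to a$ and $a'_\nu\to a'$.

This expression involves three variables of integration. Suppose that one of them is at distance more than $R\sqrt{t_\nu}$ from $z_\nu$. Then two consecutive points of the chain are at distance $\gtrsim R\sqrt{t_\nu}$. By \eqref{moment} this region contributes $O(1/R)$, and the same is true in the model. On compact sets of parameters, the rescaled kernels, the densities and $\kappa$ converge uniformly. By Step 2 the upper limit is $O(1/R)$, and $R$ is arbitrary.
\end{proof}

We can now prove the cubic cancellation.

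\begin{proposition}\label{P6}
We have $\CC\CC^\dagger\CC\equiv\kappa^2\CC$.
\end{proposition}

\begin{proof}
Fix $0<\eta<1$ and a Lipschitz function $m$ with $|m-\kappa^2|\le\eta$. Put $B_k=Q_k^*-mQ_k$. If $2^{-k/4}\operatorname{Lip}(m)\le1$, then the operators $B_k$ satisfy the standard estimates with constants independent of $m$ and $\eta$. We consider only such $k$. All implied constants below are independent of $m$ and $\eta$.

The operator $T_k=LB_kL=\sum_{i,j}Q_iB_kQ_j$ is compact. Applying Lemma \ref{L2} to products of six factors and summing over the four free indices, we obtain
\begin{equation}\label{ao}
\|T_kT_l^*\|+\|T_k^*T_l\|\lesssim2^{-|k-l|/16}.
\end{equation}

Let $L_{k,R}=\sum_{|i-k|\le R}Q_i$. By Lemma \ref{L2}, $\|T_k-L_{k,R}B_kL_{k,R}\|\lesssim2^{-R/8}$. Furthermore,
$$
L_{k,R}B_kL_{k,R}=L_{k,R}(Q_k^*-\kappa^2Q_k)L_{k,R}+L_{k,R}(\kappa^2-m)Q_kL_{k,R}.
$$
For fixed $R$ the first term tends to $0$ in norm as $k\to\infty$, by Lemma \ref{L5}. The second has norm $\lesssim\eta$, uniformly in $R$. Thus $\|T_k\|\lesssim\eta$ for all $k$ beyond some $k_1=k_1(m,\eta)$. With \eqref{ao}, the Cotlar--Stein lemma gives
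$$
\Big\|\sum_{k\ge k_1}T_k\Big\|\lesssim\sum_{j\in\mathbb Z}\min\big(\eta,2^{-|j|/32}\big)\lesssim\sqrt\eta .
$$

The finitely many omitted terms are compact, so $\|L(L^*-mL)L\|_e\lesssim\sqrt\eta$. By Lemma \ref{L3} and $\CC^2=\CC$, we have $L(L^*-mL)L\equiv\CC\CC^\dagger\CC-m\CC$. Now let $\eta\to0$.
\end{proof}

Since $\CC$ and $\CC^\dagger$ are idempotent, $\KS^3=\KS-\CC\CC^\dagger\CC+\CC^\dagger\CC\CC^\dagger$. Proposition \ref{P6} and its adjoint therefore give the second half of \eqref{cubic}.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S4}

\begin{proof}[Proof of Theorem \ref{T1}]
We work in $L^2(bD,\omega)$. Since $\CC$ and $\So$ are projections with the same range, $\CC\So=\So$ and $\So\CC=\CC$. Taking adjoints gives $\So\CC^\dagger=\So$ and $\CC^\dagger\So=\CC^\dagger$, and \eqref{KSeq} follows. As $\KS$ is skew-adjoint, $\So=\CC(I+\KS)^{-1}$. By Lemma \ref{L3}, $\So$ commutes with continuous functions modulo compact operators. Moreover,
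\begin{equation}\label{timesS}
(\CC\CC^\dagger\CC-\kappa^2\CC)\So=\CC\CC^\dagger-\kappa^2\So ,
\end{equation}
so Proposition \ref{P6} gives (a).

The operator $\CC\CC^\dagger$ vanishes on $(H^2)^\perp$. We claim that its essential spectrum on $H^2$ is $\kappa^2(bD)$. If $\mu\notin\kappa^2(bD)$, then $\So(\kappa^2-\mu)^{-1}$ inverts $\CC\CC^\dagger-\mu$ on $H^2$ modulo compact operators. Conversely, given $w_0\in bD$, take a function $F\in A(D)$ that peaks at $w_0$ \cite{R}. The unit vectors $F^k/\|F^k\|$ concentrate at $w_0$ and tend weakly to $0$. By (a), they form a Weyl sequence for the value $\kappa(w_0)^2$. This proves the claim, and (b) follows from $\|\CC\|_e^2=\|\CC\CC^\dagger\|_e$.

With respect to $H^2\oplus(H^2)^\perp$ we have
$$
\CC=\begin{pmatrix}I&Z\\0&0\end{pmatrix},\qquad
\KS=\begin{pmatrix}0&Z\\-Z^\dagger&0\end{pmatrix}.
$$
So $I+ZZ^\dagger=\CC\CC^\dagger|_{H^2}$ and $-\KS^2=ZZ^\dagger\oplus Z^\dagger Z$. Also, $\KS$ is unitarily equivalent to $-\KS$. Hence the essential spectrum of $\KS$ agrees with $\Sigma$ away from $0$.

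It remains to show that $\KS\equiv L-L^*$ is not Fredholm. For large $J$ choose $\approx J^{2n-1}$ functions $f_i\in C^1(bD)$ with disjoint supports of Euclidean diameter $\lesssim1/J$, such that $\|f_i\|=1$ and $\|df_i\|\lesssim J$ in $L^2(\lambda)$. Split $L=L'+L''$, where $L'$ collects the terms with $2^k\le J^{5/4}$. By \eqref{sob},
$$\|L''f_i\|+\|L''^*f_i\|\lesssim J^{-1/8}.$$
The Hilbert--Schmidt norm of $Q_k$ is $\lesssim2^{kn/2}$, so that of $L'$ is $\lesssim J^{5n/8}$. Hence there is an index $i$ with
$$\|L'f_i\|^2+\|L'^*f_i\|^2\lesssim J^{5n/4-2n+1},$$
and the exponent is negative because $n\ge2$. Letting $J\to\infty$ we obtain a Weyl sequence for the value $0$. This proves (c).
\end{proof}

Let $\mathfrak A$ be the algebra generated by $\CC$, $\CC^*$ and the multiplications by continuous functions. Operators with a kernel of size $O(\dd^{1-2n})$ are dominated by the maximal operator. So by Lemma \ref{L3} and (W1), each $T\in\mathfrak A$ is bounded on all admissible spaces, and its norm on $L^2(\psi\lambda)$ is at most $C[\psi]_{A_2}^r$ for some $r$.

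The next lemma supplies a splitting into a small part and a smoothing part as in \cite{DLLW}. It is also a form of the extrapolation of compactness of Hyt\"onen and Lappas \cite{HL}.

\begin{lemma}\label{L7}
Let $T\in\mathfrak A$ be compact on $L^2(\lambda)$. For $0<s<1$ we can write $T=T^s+R^s$ so that, on every admissible $X$, the operator $R^s$ has finite rank and maps into $L^\infty$, and $\|T^s\|_X\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
Using a maximal $s$-separated set, partition $bD$ into finitely many Borel sets of diameter $\lesssim s$ and measure $\approx s^{2n}$. Let $\mathbb E_s$ be the associated conditional expectation. Put $R^s=\mathbb E_sT$ and $T^s=(I-\mathbb E_s)T$.

Since $\mathbb E_s\to I$ strongly and $T$ is compact, $\epsilon_s:=\|T^s\|_{L^2(\lambda)}\to0$. The operators $\mathbb E_s$ are uniformly dominated by the maximal operator. So by (W2), if $[\psi]_{A_2}\le M$, then the norm of $T^s$ on $L^2(\psi^{1+\gamma}\lambda)$ is at most $C(M)$. Stein--Weiss interpolation gives
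$$\|T^s\|_{L^2(\psi\lambda)}\le C(M)^{1/(1+\gamma)}\epsilon_s^{\gamma/(1+\gamma)}.$$
Now apply (W3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $X$ be admissible and let $\mu\notin\Sigma$. Put $m=\kappa^2-1$ and
$$
P_\mu=-\frac1{\mu(\mu^2+m)}\big(\KS^2+\mu\KS+\mu^2+m\big)\in\mathfrak A .
$$
By \eqref{cubic} and Lemma \ref{L3}, $P_\mu$ is a two-sided inverse of $\KS-\mu$ modulo operators of $\mathfrak A$ that are compact on $L^2$. By Lemma \ref{L7} these operators are compact on $X$, so $\KS-\mu$ is Fredholm on $X$. Its index is $0$, because $\C\setminus\Sigma$ is connected and unbounded.

Let $Y$ be a second admissible space. We claim that
\begin{equation}\label{reg}
u\in X,\quad(\KS-\mu)u\in Y\quad\Longrightarrow\quad u\in Y .
\end{equation}
Write $P_\mu(\KS-\mu)=I-T$. Choose $s$, depending on the two weights, so that $T^s$ has norm at most $1/2$ on both $X$ and $Y$. Then
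$$(I-T^s)u=R^su+P_\mu(\KS-\mu)u=:f\in X\cap Y.$$
The Neumann series $u=\sum_j(T^s)^jf$ converges in both spaces, which proves \eqref{reg}.

Thus the kernel of $\KS-\mu$ is the same in all admissible spaces, and $L^2(\omega)$ is one of them. Outside $\Sigma$, the spectrum of $\KS$ on $X$ therefore coincides with its spectrum on $L^2(\omega)$. In particular the spectrum on $X$ lies in $i\mathbb R$. By \eqref{reg}, for $\mu\notin i\mathbb R$ the resolvents on $X$ and on $L^2(\omega)$ agree on $L^\infty$.

Suppose that $\KS-\mu_0$ were Fredholm on $X$ for some $\mu_0\in\Sigma$. The point $\mu_0$ is in the closure of the resolvent set. By the analytic Fredholm theorem, the resolvent on $X$ would be meromorphic near $\mu_0$, with a residue of finite rank. We apply Stone's formula on $L^2(\omega)$ to pairs of bounded functions. It shows that near $\mu_0$ the spectral measure of $\KS$ is carried by $\{\mu_0\}$ and has finite rank. This contradicts Theorem \ref{T1}(c). So the essential spectrum on $X$ is $\Sigma$, and the two spectra coincide.

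Finally, take $\mu=-1$. The identity $\So=\CC(I+\KS)^{-1}$ holds on $L^\infty$, and so extends $\So$ boundedly to $X$. By Lemma \ref{L7} and \eqref{timesS}, $\CC\CC^\dagger-\kappa^2\So$ is compact on $X$.
\end{proof}

\section{Proofs of Propositions \ref{Pnec} and \ref{Psharp}}\label{S5}

\begin{proof}[Proof of Proposition \ref{Pnec}]
Fix $w_0\in U$, and a local defining function with positive definite Hessian near $w_0$. Take a regularized maximum of this function and of $|z-w_0|^2-r^2$, with $r$ small. It defines a strongly convex domain $D'\subset D$ of class $C^2$ whose boundary agrees with $bD$ near $w_0$.

Let $0\le\chi\le1$ be a Lipschitz function supported in the common part of the boundaries, with $\chi(w_0)=1$. Extend $\om{}$ from a neighborhood of $\operatorname{supp}\chi$ to a Leray Levi-like measure on $bD'$. The Cauchy--Leray kernel is local, so $\chi\LL\chi=\chi\LL'\chi$, where $\LL'$ belongs to $D'$. By Theorem \ref{T1}(a) on $D'$,
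$$(\chi\LL'\chi)(\chi\LL'\chi)^\dagger\equiv\chi^4\kappa^2\So.$$
Testing on the normalized powers of a peak function at $w_0$ gives $M\ge\kappa(w_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Psharp}]
Let $\rho_0=|z|^2-2\im z_2$. It defines a ball, whose Cauchy--Leray transform $\LL_0$ is the orthogonal Cauchy--Szeg\H o projection. Let $\theta$ be a periodic function of class $C^{1,1}$ with $\theta''=1/2$ on one half of the period and $\theta''=-1/2$ on the other.

Fix a small $\eta>0$. Choose disjoint balls $U_k\subset\{|z|<\eta\}$, centered at points of the sphere and tending to $0$. Choose smooth functions $0\le\chi_k\le1$ supported in $U_k$ and equal to $1$ near the centers. Put
$$
\rho=\rho_0+\sum_k\chi_k\,j_k^{-2}\,\theta(j_kx_1),\qquad x_1=\re z_1 .
$$
If the $j_k$ are large enough, the Hessian of $\rho$ differs by at most $\eta$ from that of $\rho_0$ plus $\sum\chi_k\theta''(j_kx_1)\,dx_1^2$. So $D=\{\rho<0\}$ is strongly convex and of class $C^{1,1}$. Almost everywhere on $bD$ we have $\beta\le\frac{1/8}{1-1/8}+O(\eta)$, and hence
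\begin{equation}\label{kap}
\kappa^2\le\frac7{\sqrt{48}}+O(\eta)<1.011+O(\eta).
\end{equation}

Fix $k$ and write $j=j_k$. Cutting off a high power of a peak function, we obtain a smooth $f$, supported in the interior of $\{\chi_k=1\}$, with $\|f\|=1$ and $\re(\LL_0f,f)\ge1-\eta$ on the sphere. Throughout this proof, norms and inner products refer to $\sigma$. Near the support of $f$ we parametrize $bD$ by $z_1$ and $x=\re z_2$, so that
$$\im z_2=\Phi_j=1-\sqrt{1-|z_1|^2-x^2-j^{-2}\theta(jx_1)}.$$
As $j\to\infty$, the functions $\Phi_j$, $\nabla\Phi_j$ and $\partial_x\nabla\Phi_j$ converge uniformly to those of the sphere. Moreover,
$$
d\lambda=c_0\big(1+a\,\theta''(jx_1)+o(1)\big)d\sigma .
$$
Here $c_0$ is the constant density of $\lambda$ on the sphere, and $a=1/4+O(\eta)$ is smooth.

Let $\Delta(w,z)=\langle\partial\rho(w),w-z\rangle$. For $F\in L^2$ supported in $\operatorname{supp}f$ we have $(\LL F,f)=\int Fh_j\,d\lambda$, where
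$$
h_j(w)=\lim_{t\to0^+}\int\overline{f(z)}\,\Delta\big(w,z+(0,it)\big)^{-2}d\sigma(z).
$$
For H\"older continuous $F$ this follows from Fubini's theorem, and in general from the boundedness of $\LL$ \cite{LS14}. To control $h_j$, note that $\partial_x\Delta=-\rho_{z_2}(w)(1+i\partial_x\Phi_j)$ does not vanish. One integration by parts in $x$ turns $h_j$ into the integral of $\Delta^{-1}$ against a bounded function that converges uniformly as $j\to\infty$. By strong convexity $|\Delta|^{-1}\lesssim|w-z|^{-2}$, which is integrable in three dimensions. So the limit in $t$ is uniform, and $h_j$ converges uniformly to the corresponding function for the sphere.

Now take $F_j=(1+\theta''(jx_1)/4)f$. Since $\theta''$ has mean zero and $(\theta'')^2=1/4$,
$$
\|F_j\|^2\to\frac{65}{64},\qquad
\re(\LL F_j,f)\to\re\big(\LL_0\big((1+a/16)f\big),f\big)\ge\frac{65}{64}-O(\eta).
$$
These quantities involve only $bD\cap U_k$. So we may choose each $j_k$, independently of the others, so large that $\|\LL F_{j_k}\|^2\ge(65/64-O(\eta))\|F_{j_k}\|^2$. The functions $F_{j_k}$ have disjoint supports, and therefore
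$$\|\LL\|_e^2\ge\frac{65}{64}-O(\eta)>1.015-O(\eta).$$
For small $\eta$, comparison with \eqref{kap} completes the proof.
\end{proof}

\end{document}
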